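\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\Aa{\mathcal{A}}
\def\Ee{\mathcal{E}}
\def\Mm{\mathcal{M}}
\def\Pp{\mathcal{P}}
\def\Vv{\mathcal{V}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\NN{\mathbb{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\two{\mathbf{2}}
\def\Mod{\mathrm{Mod}}
\def\Cat{\mathrm{Cat}}
\def\id{\mathrm{id}}
\newcommand{\PSh}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

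\begin{document}
\title{The possible arities of enriched algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 18C10, 18D20; Secondary 18C15, 18C35, 13D09, 18N10}
\keywords{Algebraic theory, arity, sound doctrine, flat weight, idempotent ideal, Thomason subset}

\begin{abstract}The arities which support a Lawvere-style notion of enriched algebraic theory are described by weakly sound classes of weights. We classify these classes for linear categories and for $2$-categories. Over a connected noetherian commutative ring there are only $\kappa$-small products and $\kappa$-small limits. Over a general commutative ring, classes in between exist precisely when the ring has a non-trivial idempotent ideal. For $2$-categories there are only finite products, $\kappa$-small limits and their evident variants. In the derived setting many new classes appear: the finitary ones over a connective commutative ring spectrum $R$ correspond bijectively to the Thomason subsets of $\Spec\pi_0R$.\end{abstract}

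\maketitle

\section*{Introduction.}
Universal algebra has two classical ways of bounding the operations of a theory. Lawvere \cite{La} admits operations defined on finite products, Gabriel-Ulmer \cite{GU} admit operations defined on $\kappa$-small limits. Each choice comes with a class of monads, an equivalent class of theories, and a duality between theories and their categories of models. Berger-Melli\`es-Weber \cite{BMW} showed that the monad/theory correspondence survives when finite sets are replaced with an arbitrary dense generator, whose objects they call \emph{arities}. They left the choice of arities free, and named enrichment and theory/variety duality as the first two directions to be explored. The correspondence has since been enriched, notably by Lucyshyn-Wright \cite{LW} and Bourke-Garner \cite{BG}. This article is concerned with a question which remains: \emph{which arities give a notion of theory as good as the two classical ones?}

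For general arities, being a theory is a condition which cannot be tested on representable presheaves, cf. \cite[3.7]{BMW}. This difficulty disappears for the \emph{sound doctrines} of Ad\'amek-Borceux-Lack-Rosick\'y \cite{ABLR} and for their enriched counterparts, the \emph{weakly sound} classes of weights, cf. \cite{KS,LR,Te}. For such classes Lack-Rosick\'y \cite{LR} obtain a correspondence between monads and Lawvere theories, while Centazzo-Vitale \cite{CV} and Tendas \cite{Te} obtain the duality. In the language of \cite{BMW}, a weakly sound class is a choice of arities in every presheaf category such that each functor defined on the arities extends to an arity-respecting functor. We call such a choice a \emph{doctrine of arities}.

These general theorems have few known instances. To our knowledge it has not been determined, either for linear categories or for $2$-categories, whether there are others. The closest result we know of is due to Chen \cite{Ch}, who shows that for posets exactly four sound classes of joins contain the chain $\omega$. Some hypothesis like soundness is needed for a classification: Bjerrum-Johnstone-Leinster-Sawin \cite{BJLS} show that the unrestricted problem of commuting limits and colimits involves the finite simple groups, already for sets.

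We determine all doctrines for categories enriched in abelian groups (or in modules over any connected noetherian ring), all doctrines for $2$-categories, and all finitary doctrines over an arbitrary commutative ring or connective commutative ring spectrum. The answers are strikingly different. For additive categories and for $2$-categories there is nothing between products and limits. For additive $\infty$-categories there is an intermediate finitary doctrine for each non-empty set of prime numbers. The article has four sections:\vspace{1ex}

Section 1 defines doctrines, compares them with weakly sound classes, and establishes a lifting property of arities (Lemma \ref{basic}) on which the rest depends.

Section 2 treats categories enriched in modules over a commutative ring $R$. The main step (Lemma \ref{key}) attaches to each doctrine an \emph{idempotent ideal} which measures how many cokernels it contains. If $R$ is connected and noetherian, the only doctrines are those of $\kappa$-small products and of $\kappa$-small limits (Theorem \ref{thm:noeth}). Conversely, every idempotent ideal arises from a doctrine, which we construct by the methods of almost ring theory \cite{GR} (Theorem \ref{thm:gap}). The finitary doctrines over any $R$ correspond to the \emph{open} Thomason subsets of $\Spec R$ (Theorem \ref{thm:pure}).

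Section 3 shows that in the derived setting the word ``open'' disappears: finitary doctrines correspond to \emph{all} Thomason subsets (Theorem \ref{thm:derived}). For an ordinary ring, the lattice of finitary notions of derived algebraic theory is thus the lattice of thick subcategories of perfect complexes, as computed by Hopkins, Neeman \cite{Ne} and Thomason \cite{Th}. The role of filtered colimits is taken over by the \emph{completely flat} modules of Bhatt-Morrow-Scholze \cite{BMS}.

Section 4 lists the doctrines for $2$-categories (Theorem \ref{thm:cat}). There are four made of finite products, and three for each regular cardinal. In particular, no class of flexible limits is weakly sound unless it reduces to finite products.\vspace{1ex}

The following cases are not settled here.

-- In the derived setting, and over non-noetherian rings, we classify only the finitary doctrines.

-- We do not treat other bases, such as quasi-coherent sheaves or metric spaces, nor the unenriched $\infty$-categorical doctrines studied by Rezk \cite{Re}.\vspace{1ex}

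\emph{Notation and terminology:} The letter $\kappa$ denotes an infinite regular cardinal, and small means essentially small. The category of presheaves on $\CC$ is denoted $\PSh\CC$, and the Yoneda embedding $y$. We write $\two$ for the category $0\to1$. For an ideal $J$ of a commutative ring, $V(J)$ is the set of primes containing $J$ and $D(J)$ is its complement. A \emph{Thomason subset} of the spectrum is a union of sets $V(J)$ with $J$ finitely generated.

\section{Doctrines of arities.}

\subsection{Bases and weights}\label{bases}--\vspace{1ex}

We work over one of the following bases $\Vv$, the first two of which are called \emph{linear}:
\begin{itemize}
\item[(i)]the category $\Mod_R$ of modules over a commutative ring $R$;
\item[(ii)]the $\infty$-category $\Mod_R^{\geq0}$ of connective modules over a connective $E_\infty$-ring $R$;
\item[(iii)]the cartesian closed category $\Cat$ of small categories.
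\end{itemize}
Categories, functors and presheaves are enriched in $\Vv$, in the sense of \cite{Ke} or, in case (ii), of \cite{GH,Hi}. An ordinary category stands for the $\Vv$-category it freely generates, so that $\PSh1=\Vv$. Hom-objects are denoted $\Hom(W,X)$.

A presheaf $Y$ on a small category $\BB$ is also called a \emph{weight}. The colimit of $F:\BB\to\PSh\DD$ weighted by $Y$ is written $Y\otimes F$. We say that $Y$ \emph{commutes with} a presheaf $W\in\PSh\DD$ if the canonical morphism
$$Y\otimes\Hom(W,F)\longrightarrow\Hom(W,Y\otimes F)$$
is invertible for all such $F$. The weights commuting with $W$ include the representable ones, and they are closed under each type of colimit that $\Hom(W,-)$ preserves.

Suppose that for each small $\CC$ we are given a small full subcategory $i:\Aa(\CC)\hookrightarrow\PSh\CC$ which contains the representables and is closed under retracts and, in the linear cases, under finite sums. Its objects are called \emph{arities}. They form a dense generator: every $X\in\PSh\CC$ is the colimit $\nu(X)\otimes i$ weighted by its \emph{nerve} $\nu(X)=\Hom(i,X)$. As in \cite[2.1]{BMW}, a functor $G:\PSh\CC\to\PSh\DD$ \emph{respects arities} if $\Hom(W,G-)$ preserves these colimits for each $W\in\Aa(\DD)$.

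\begin{dfn}We call $\Aa$ a \emph{doctrine} if every functor $F:\Aa(\CC)\to\PSh\DD$ extends to an arity-respecting functor $\PSh\CC\to\PSh\DD$. A weight is \emph{flat} if it commutes with all arities. A doctrine is \emph{finitary} if $\Hom(W,-)$ preserves filtered colimits for each arity $W$.\end{dfn}

Since representables are arities, the extension can only be $X\mapsto\nu(X)\otimes F$. Therefore \emph{$\Aa$ is a doctrine if and only if all nerves are flat.}

\begin{lma}\label{basic}Let $\Aa$ be a doctrine and $L:\PSh\CC\to\PSh\DD$ a cocontinuous functor.
\begin{itemize}
\item[(a)]If $W$ is an arity, every morphism $W\to LX$ factors through $LZ\to LX$ for some morphism $Z\to X$ whose domain is an arity.
\item[(b)]A presheaf is an arity if and only if it commutes with all flat weights.
\item[(c)]If $L$ takes representables to arities, then it takes arities to arities.
\end{itemize}\end{lma}

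\begin{proof}By density $\nu(X)\otimes Li=LX$. So if $W$ commutes with $\nu(X)$, then $\Hom(W,LX)=\nu(X)\otimes\Hom(W,Li)$. For $\Vv=\Cat$, every object of a tensor product is a pure tensor. In the linear cases every element (or class in $\pi_0$) is a finite sum of pure tensors, and these can be merged by forming the sum of the arities involved. This proves (a). Taking $L=\id$ and $X=W$, we see that a presheaf which commutes with its own nerve is a retract of an arity, whence (b). In (c), the right adjoint $L^*=\Hom(Ly,-)$ preserves colimits with flat weights. So does $\Hom(LZ,-)=\Hom(Z,L^*-)$ for an arity $Z$, and (b) applies.\end{proof}

\subsection{Weakly sound classes}--\vspace{1ex}

For a class of weights $\Phi$, let $\Phi(\CC)$ be the closure of the representables in $\PSh\CC$ under $\Phi$-colimits. We assume that each $\Phi(\CC)$ is small. The class $\Phi$ is \emph{weakly sound} if every presheaf on a small $\Phi$-cocomplete category which takes $\Phi$-colimits to limits commutes with all members of $\Phi$. This is Axiom A of \cite{LR}.

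\begin{prp}\label{sound}If $\Phi$ is weakly sound, the closures of the $\Phi(\CC)$ under retracts (and finite sums, in the linear cases) form a doctrine. Conversely, the arities of a doctrine form a weakly sound class.\end{prp}

\begin{proof}The presheaf $\Hom(-,X)$ on $\Phi(\CC)$ takes $\Phi$-colimits to limits, so it commutes with the members of $\Phi$. As in Lemma \ref{basic}c, it then commutes with every object of every $\Phi(\DD)$, and hence with retracts and (in the linear cases) finite sums of these. Adjoining the latter to $\Phi(\CC)$ changes neither its presheaves nor the colimits they weight. Thus all nerves are flat.

Conversely, let $\BB$ have colimits weighted by arities, and let $Y\in\PSh\BB$ take them to limits. Then $y:\BB\to\Aa(\BB)$ has a left adjoint $r$ with $ry\cong\id$, and $\nu(Y)=Yr$ is the left Kan extension of $Y$ along $y$. Hence $Y\otimes F=\nu(Y)\otimes Fr$ for all $F$, and $Y$ is flat because $\nu(Y)$ is.\end{proof}

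\begin{rmk}For a doctrine, the notions of \cite{BMW} take their familiar form. A monad on $\PSh\CC$ has arities $\Aa(\CC)$ if and only if it preserves colimits with flat weights, since $\nu$ preserves those and nerves are flat. A bijective-on-objects functor $j:\Aa(\CC)\to\Theta$ is a theory as soon as it preserves colimits weighted by arities. Indeed, $j^*j_!$ then takes each representable $y(Z)$ to a nerve $\nu(FZ)$, and so it takes $\nu(X)$ to the nerve $\nu(X)\otimes\nu F=\nu(\nu(X)\otimes F)$.\end{rmk}

\section{Linear theories.}

\subsection{The ideal of a doctrine}\label{ideal}--\vspace{1ex}

In this section $\Vv=\Mod_R$. Presheaves are called \emph{modules}, and sums of representables \emph{free} modules. We fix a doctrine $\Aa$.

A module $Z$ over $\two$ is a linear map $\delta:Z_1\to Z_0$. The representables are $y(0)=(0\to R)$ and $y(1)=(R=R)$, so $\delta$ is injective when $Z$ is projective. The \emph{generic cokernel} is $Q=y(1)/y(0)=(R\to0)$. For an ideal $\fb$ we put $Q_\fb=y(1)/\fb y(0)=(R\to R/\fb)$. Any morphism $g:N\to G$ in $\PSh\CC$ determines a cocontinuous functor $L_g:\PSh\two\to\PSh\CC$ taking $y(0)\to y(1)$ to $g$. It satisfies
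$$L_gQ=G/g(N)\quad\text{and}\quad L_gQ_\fb=G/\fb\,g(N).$$

A morphism $Z\to Q$ is a linear form $\phi:Z_1\to R$, and a morphism $Q\to Z$ is an element $z\in\ker\delta$. The \emph{ideal of the doctrine} is the set $\fa$ of all $r\in R$ such that $r\cdot\id_Q$ factors through an arity. In other words, $\fa$ consists of the elements $\phi(z)$, for all arities $Z$ and all such $\phi$ and $z$.

\begin{lma}\label{key}Every morphism $\phi:Z\to Q$ from an arity lifts to $Q_\fa$.\end{lma}

\begin{proof}We need a map $\chi:Z_0\to R/\fa$ such that $\chi\delta$ is the reduction of $\phi$ modulo $\fa$. Consider the cocontinuous endofunctor of $\PSh\two$ given by $F(Z')=(\pi:Z'_0\to\coker\delta')$. We have $\nu(Q)\otimes Fi=F(Q)=0$. Since $\nu(Q)$ commutes with $Z$, it follows that
\begin{equation}\label{vanish}\nu(Q)\otimes\Hom(Z,Fi)=0.\end{equation}
We shall map this tensor product to a module which contains the obstruction to the existence of $\chi$.

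Embed $R/\fa$ in an injective $R$-module $E$, let $p:E\to E'$ be the cokernel, and regard $p$ as an object $G$ of $\PSh\two$. Let $O$ be the quotient of $\Hom(Z,G)$ by the morphisms of the form $(\chi\delta,p\chi)$ with $\chi:Z_0\to E$.

Let $\phi':Z'\to Q$ be a morphism from an arity. By definition of $\fa$, the reduction of $\phi'$ modulo $\fa$ vanishes on $\ker\delta'$. It is therefore of the form $\psi\delta'$ for some $\psi:Z'_0\to E$. Since $p\psi\delta'=0$, we get a morphism $(\psi,\bar\psi):F(Z')\to G$. Its composite with a morphism $(u,v):Z\to F(Z')$ has a class in $O$.

This class does not depend on $\psi$. Indeed, another choice differs from $\psi$ by $\epsilon\pi$ for some $\epsilon:\coker\delta'\to E$. This changes the composite by $(\epsilon\pi u,p\epsilon v)=(\epsilon v\delta,p\epsilon v)$, which is zero in $O$. The class is consequently bilinear in $\phi'$ and $(u,v)$, and dinatural in $Z'$. So it defines a map from the tensor product (\ref{vanish}) to $O$, and hence it is always zero.

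Now take $Z'=Z$, $\phi'=\phi$ and $(u,v)=(\delta,0)$. The composite is $(\psi\delta,0)$. Its vanishing in $O$ provides $\chi:Z_0\to E$ with $\chi\delta=\psi\delta$ and $p\chi=0$, as required.\end{proof}

\begin{prp}\label{idem}--
\begin{itemize}
\item[(a)]If $W$ is an arity and $N\subset G$ are modules, every morphism $W\to G/N$ lifts to $G/\fa N$.
\item[(b)]The ideal $\fa$ is idempotent.
\item[(c)]We have $\fa=0$ if and only if all arities are projective.
\item[(d)]We have $\fa=R$ if and only if all finitely presentable modules are arities. In this case the arities are closed under cokernels.
\end{itemize}\end{prp}

\begin{proof}--

(a) Let $g$ be the inclusion. By Lemma \ref{basic}a the morphism factors through $L_gZ\to L_gQ$ for an arity $Z$, and by Lemma \ref{key} the latter factors through $L_gQ_\fa$.

(b) Let $\phi(z)$ be an element of $\fa$. The morphism $\phi:Z\to Q$ lifts to $Q_\fa$, and then by (a) to $Q_{\fa^2}$. Thus $\phi$ modulo $\fa^2$ factors through $\delta$, so that $\phi(z)\in\fa^2$.

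(c) If $\fa=0$, the arities are projective by (a). If they are projective, then $\ker\delta=0$ for all arities over $\two$.

(d) We have $\fa=R$ if and only if $Q$ is an arity. In this case Lemma \ref{basic}c, applied to $L_g$, shows that the cokernel of a morphism $g$ between arities is an arity.\end{proof}

\subsection{The rank of a doctrine}\label{rank}--\vspace{1ex}

Assume $R\neq0$. For a set $I$, viewed as a discrete category, let $R_I\in\PSh I$ be the constant family with value $R$. By Lemma \ref{basic}c, if $R_I$ is an arity then so is $R_{I'}$ for $I'\subset I$, and the arities are closed under $I$-indexed sums. This cannot hold for all $I$ because $\Aa(1)$ is small. The least cardinality $\kappa$ of a set for which it fails is the \emph{rank} of $\Aa$. The rank is infinite. It is also regular: if $I$ is the disjoint union of fewer than $\kappa$ sets $I_j$ of size less than $\kappa$, then $R_I$ is the sum of the extensions by zero of the $R_{I_j}$.

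Call a poset \emph{lower finite} if each element has finitely many predecessors. A directed poset receives a cofinal monotone map from the poset of its finite subsets, obtained by choosing upper bounds inductively. Hence every object of a locally finitely presentable category is a colimit of finitely presentable objects indexed by a lower finite poset.

\begin{lma}\label{bound}If $R$ is noetherian with connected spectrum and $\Aa$ has rank $\kappa$, then all arities are $\kappa$-presentable.\end{lma}

\begin{proof}We first show that, for a morphism $\phi:Z\to R_I$ from an arity, the set $I'=\{i\in I\,|\,\phi_i\neq0\}$ has fewer than $\kappa$ elements. Let $\fb_i$ be the image of $\phi_i$. Apply Lemma \ref{basic}a to the functor $L(M_i)=(M_i\otimes\fb_i)$ and to the surjection $Z\to(\fb_i)=LR_I$. We obtain a morphism $\phi':Z'\to R_I$ from an arity whose images $\fb'_i$ satisfy $\fb_i=\fb'_i\fb_i$.

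By Nakayama's lemma, $D(\fb'_i)$ contains the support of the module $\fb_i$. This support is closed, contains $D(\fb_i)$, and is non-empty for $i\in I'$. Iterating the construction, we get for each $i\in I'$ a sequence of non-empty open sets, each of which contains the closure of the preceding one. If $\Spec R$ has $m$ irreducible components, connectedness implies that the $(m+1)$-st set is all of $\Spec R$. So there is a morphism from an arity to $R_I$ which is surjective, hence split, at each $i\in I'$. Thus $R_{I'}$ is an arity, as claimed.

Now write an arity $W$ as $\colim_{p\in P}W_p$, with $P$ lower finite and $W_p$ finitely presentable. Let $L:\PSh P\to\PSh\CC$ be the cocontinuous extension of this diagram, and let $X\in\PSh P$ be constant with value $R$, so that $LX=W$. By Lemma \ref{basic}a, $\id_W$ factors through $L\phi$ for a morphism $\phi:Z\to X$ from an arity.

Restriction to the underlying set of $P$ takes representables to finite sums of representables, and therefore preserves arities. Hence the down-closed set $P'=\{p\,|\,\phi_p\neq0\}$ has fewer than $\kappa$ elements. The morphism $\phi$ factors through the submodule $X'$ of $X$ with value $R$ on $P'$ and $0$ elsewhere, and $X'=\colim_{p\in P'}y(p)$. So $W$ is a retract of the $\kappa$-presentable module $LX'=\colim_{p\in P'}W_p$.\end{proof}

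\begin{thm}\label{thm:noeth}Let $R$ be a noetherian commutative ring with connected spectrum. The doctrines over $\Mod_R$ are precisely the following, for $\kappa$ an infinite regular cardinal:
\begin{itemize}
\item[(i)]the doctrine $\Pp_\kappa$ of $\kappa$-presentable projective modules;
\item[(ii)]the doctrine $\Mm_\kappa$ of all $\kappa$-presentable modules.
\end{itemize}\end{thm}

\begin{proof}In both cases $\Hom(W,-)$ preserves $\kappa$-filtered colimits for each arity $W$, and hence so does $\nu$. For $\Mm_\kappa$, every nerve is thus a $\kappa$-filtered colimit of representables, and so is flat. For $\Pp_\kappa$, the functors $\Hom(W,-)$ and $\nu$ are also exact. A free presentation of $X$ then exhibits $\nu(X)$ as a cokernel of a map between $\kappa$-filtered colimits of representables, and so $\nu(X)$ is flat.

Conversely, let $\Aa$ be a doctrine of rank $\kappa$. Then $\Pp_\kappa\subset\Aa\subset\Mm_\kappa$ by Section \ref{rank} and Lemma \ref{bound}. A finitely generated idempotent ideal is generated by an idempotent, so $\fa=0$ or $\fa=R$. By Proposition \ref{idem}, $\Aa=\Pp_\kappa$ in the first case and $\Aa=\Mm_\kappa$ in the second.\end{proof}

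The doctrine $\Pp_\kappa$ is that of $\kappa$-small products. The good behaviour of infinite products in the presence of a group structure is familiar from the study of Malcev theories, cf. \cite{BP}.

\subsection{Doctrines from idempotent ideals}\label{almost}--\vspace{1ex}

Let now $\fa$ be any idempotent ideal of $R$, and put $\tilde\fa=\fa\otimes_R\fa$. As in \cite{GR}, a module is \emph{almost zero} if it is killed by $\fa$, and an \emph{almost isomorphism} is a morphism with almost zero kernel and cokernel. We recall three standard facts.

(1) A morphism $\alpha$ is an almost isomorphism if and only if for each $r\in\fa$ there is $\beta$ with $\alpha\beta=r$ and $\beta\alpha=r$. (For $r=r_1r_2$, let $\beta(x)$ be $r_1$ times a preimage of $r_2x$.) Hence every $R$-linear functor preserves almost zero modules and almost isomorphisms.

(2) The multiplication $\tilde\fa\otimes M\to M$ is an almost isomorphism.

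(3) The functor $\Hom(\tilde\fa\otimes M,-)$ inverts almost isomorphisms. Indeed, $\Hom_R(\fa,-)$ takes almost isomorphisms to injective ones, and injective ones to isomorphisms.

Let $\Aa_{\fa,\kappa}(\CC)$ consist of the $\kappa$-presentable modules $W$ such that $\Hom(W,-)$ preserves
\begin{itemize}
\item[(i)]epimorphisms with almost zero kernel;
\item[(ii)]filtered colimits of diagrams of almost isomorphisms.
\end{itemize}
Recall that $\fa$ is \emph{pure} if each $r\in\fa$ satisfies $r=er$ for some $e\in\fa$. A single $e$ then serves for any finite number of elements $r$.

\begin{prp}\label{exist}Suppose that $\kappa>\max(|R|,\aleph_0)$, or that $\kappa=\aleph_0$ and $\fa$ is pure. Then $\Aa_{\fa,\kappa}$ is a doctrine, and its ideal is $\fa$.\end{prp}

\begin{proof}Call a colimit \emph{admissible} if it is $\kappa$-filtered, or of type (ii), or the cokernel of a morphism with almost zero domain. For an arity $W$, the functor $\Hom(W,-)$ preserves admissible colimits; for the last type this follows from (i) and left exactness. Hence so does $\nu$.

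Call $X$ \emph{good} if $\nu(X)$ is flat. Arities are good. Good modules are closed under admissible colimits, because each functor $\nu(-)\otimes F$ preserves such colimits and, by (1), takes admissible diagrams to admissible diagrams. We must show that all modules are good.

We claim that $P/\fa N$ is good whenever $P$ is free and both $P$ and $X=P/N$ are $\kappa$-presentable.

In the pure case, $P/\fa N$ is the filtered colimit of the finitely presentable modules $P/\fb N$, with $\fb\subset\fa$ finitely generated. These satisfy (i). Indeed, let $K\subset G$ be almost zero, and lift a morphism $P/\fb N\to G/K$ to $u:P\to G$. Choosing $e\in\fa$ with $(1-e)\fb=0$, we get $u(\fb N)=e\,u(\fb N)\subset eK=0$. So the $P/\fb N$ are arities, and $P/\fa N$ is good.

In the other case, write $P$ as the filtered union of finitely generated free modules $P'$, and let $X_{P'}$ be the pushout of
$$P'\longleftarrow\tilde\fa\otimes P'\longrightarrow\tilde\fa\otimes X.$$
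This module is $\kappa$-presentable. The functor $\Hom(X_{P'},-)$ is a pullback of three functors. One of them is $\Hom(P',-)$, and the two others invert almost isomorphisms by (3). Conditions (i) and (ii) follow, so $X_{P'}$ is an arity. By (2), each $\tilde\fa\otimes X\to X_{P'}$ is an almost isomorphism, and hence so are the transition maps between the $X_{P'}$. Their colimit is $P/\fa N$, which is therefore good.

Taking $N=P$, we see that $P/\fa P$ is good for finitely generated free $P$. Every almost zero module is the cokernel of a map between sums of such modules, and these sums are colimits of type (ii). So almost zero modules are good. A $\kappa$-presentable module $X=P/N$ is the cokernel of $N/\fa N\to P/\fa N$, and so is good. Finally every module is a $\kappa$-filtered colimit of $\kappa$-presentable ones.

It remains to compute the ideal. By (i), every morphism from an arity to $Q$ lifts to $Q_\fa$, so the ideal is contained in $\fa$. For $P=y(1)$ and $N=y(0)$ the construction above shows that $Q_\fa$ is an arity, or in the pure case that each $Q_\fb$ is. Since $\ker\delta=\fb$ in $Q_\fb$, the ideal contains $\fa$.\end{proof}

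Propositions \ref{idem} and \ref{exist} together give:

\begin{thm}\label{thm:gap}For any commutative ring $R$, the ideals of the doctrines over $\Mod_R$ are precisely the idempotent ideals. In particular, the following are equivalent:
\begin{itemize}
\item[(i)]every doctrine either consists of projective modules or contains all finitely presentable modules;
\item[(ii)]$R$ has no idempotent ideal other than $0$ and $R$.
\end{itemize}\end{thm}

For instance, a non-discrete valuation ring of rank one carries doctrines of a third kind, attached to its maximal ideal.

\subsection{Finitary doctrines}\label{finitary}--\vspace{1ex}

For a finitely presentable module $W$, let $I(W)$ be the ideal of those $r\in R$ such that $r\cdot\id_W$ factors through a finitely generated free module. For a Thomason subset $T\subset\Spec R$ put
\begin{equation}\label{AT}\Aa_T(\CC)=\{W\in\PSh\CC\text{ finitely presentable}\;|\;V(I(W))\subset T\}.\end{equation}
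These are the modules which are ``projective outside $T$''. The assignment $\fa\mapsto D(\fa)$ is a bijection from the pure ideals to the open subsets which are stable under specialisation \cite[Tag 04PU]{St}. The latter are exactly the open Thomason subsets, since for pure $\fa$ the set $D(\fa)$ is the union of the $V(1-e)$ with $e\in\fa$.

\begin{thm}\label{thm:pure}For any commutative ring $R$, the assignment $T\mapsto\Aa_T$ is a bijection from the open Thomason subsets of $\Spec R$ to the finitary doctrines over $\Mod_R$.\end{thm}

\begin{proof}Let $\Aa$ be a finitary doctrine with ideal $\fa$. We first show that $\fa$ is pure. Let $r=\phi(z)\in\fa$, and write the arity $Z$ in question as $P/N$ with $P$ finitely generated free. Then $N_0\oplus N_1$ is a finitely generated $R$-module. By Proposition \ref{idem}a, $\id_Z$ lifts to $P/\fa N$. This gives an endomorphism $\sigma$ of $P$ which induces $\id_Z$ and satisfies $\sigma(N)\subset\fa N$. By the Cayley-Hamilton theorem, some $\sigma^n+a_1\sigma^{n-1}+\dots+a_n$ with $a_k\in\fa$ vanishes on $N$. Hence $(1+a)\cdot\id_Z$ factors through $P$, where $a=\sum a_k$. As $\delta$ is injective on $P$, we get $(1+a)z=0$, and so $r=-ar$.

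We next show that $\Aa=\Aa_T$ for $T=D(\fa)$. Let $W=P/N$ be finitely presentable, with $P$ finitely generated free. Note that $W$ lies in $\Aa_T$ if and only if $I(W)+\fa=R$.

If $W$ is an arity, then $\id_W$ lifts to $P/\fa N$, and hence to $P/\fb N$ for some finitely generated $\fb\subset\fa$. Choose $e\in\fa$ with $(1-e)\fb=0$. Multiplication by $1-e$ on $P/\fb N$ factors through $P$, so that $1-e\in I(W)$.

Conversely, let $1-e\in I(W)$ with $e\in\fa$. Write $W=L_gQ$ for a morphism $g$ between finitely generated free modules. Since $e\cdot\id_Q$ factors through an arity $Z$, the morphism $e\cdot\id_W$ factors through the arity $L_gZ$. So $\id_W=e+(1-e)$ factors through an arity.

Thus a finitary doctrine is determined by its ideal, and by Proposition \ref{exist} every pure ideal occurs.\end{proof}

\section{Derived theories.}

\subsection{Completely flat weights}\label{derived}--\vspace{1ex}

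In this section $R$ is a connective $E_\infty$-ring, $R_0=\pi_0R$ and $\Vv=\Mod_R^{\geq0}$. For an ordinary ring $R$, the $\Vv$-categories are the connective dg-categories over $R$. For the sphere spectrum they include all additive $\infty$-categories.

Each $\PSh\CC$ is the connective part of a stable $\infty$-category of modules. We write $\map(W,X)$ for the mapping $R$-module in the latter and $[W,X]$ for its $\pi_0$, so that $\Hom(W,X)=\tau_{\geq0}\map(W,X)$. Functors from $\BB$ to $R$-modules are called \emph{left modules}. The discrete ones are the $R_0$-linear functors from the homotopy category of $\BB$ to ordinary $R_0$-modules.

If $W\in\PSh\DD$ is compact, then $\map(W,-)$ preserves all weighted colimits. For $F:\BB\to\PSh\DD$ the left module $M=\map(W,F)$ is then bounded below, and $Y\otimes M=\map(W,Y\otimes F)$. Since $Y\otimes\tau_{\geq0}M$ is connective, we obtain:
\begin{equation}\label{criterion}\text{$Y$ commutes with $W$}\iff\text{$Y\otimes\tau_{<0}\map(W,F)$ lies in degrees $<0$ for all $F$.}\end{equation}

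For compact $W$ we define the ideal $I(W)\subset R_0$ as in Section \ref{finitary}. Choose a finitely generated free module $P$ and a map $P\to W$ with connective fibre $N$, and let $\epsilon_W:W\to\Sigma N$ be the connecting morphism. Since $[P',\Sigma M]=0$ for free $P'$ and connective $M$, the ideal $I(W)$ kills $[W,\Sigma M]$ for every connective $M$. Conversely, if $r\epsilon_W=0$ then $r\cdot\id_W$ lifts to $P$. So $I(W)$ is the annihilator of $\epsilon_W$.

For a compact $Z\in\Vv$, the group containing $\epsilon_Z$ commutes with localisation. Hence $\fp\notin V(I(Z))$ if and only if $Z_\fp$ is projective. By Nakayama's lemma this means that $Z\otimes k(\fp)$ is discrete, where $k(\fp)$ is the residue field. The last condition can be read off from the ranks of the differentials of the perfect complex $Z\otimes R_0$, and so it is constructible. Thus $V(I(Z))=V(J)$ for a finitely generated ideal $J$.

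Let $T\subset\Spec R_0$ be a Thomason subset. We define $\Aa_T(\CC)$ by formula (\ref{AT}), with ``compact'' in place of ``finitely presentable''. A discrete left module is \emph{$T$-torsion} if each of its elements is killed by an ideal $J$ with $V(J)\subset T$. By compactness of the constructible topology, $J$ may be taken finitely generated. A weight $Y$ is \emph{$T$-flat} if $Y\otimes N$ is discrete for every $T$-torsion $N$. For $T=V(J)$ this is $J$-complete flatness, cf. \cite[Section 4]{BMS}.

\begin{lma}\label{D1}A $T$-flat weight commutes with every $W$ in $\Aa_T$.\end{lma}

\begin{proof}The left module $\tau_{<0}\map(W,F)$ has finitely many non-zero homotopy modules, and they are killed by $I(W)$. So (\ref{criterion}) applies.\end{proof}

\begin{lma}\label{D2}The nerves with respect to $\Aa_T$ are $T$-flat. Hence $\Aa_T$ is a doctrine.\end{lma}

\begin{proof}We resolve finitely presented functors in the manner of Auslander \cite{Au}. Let $\BB=\Aa_T(\CC)$. As $\BB$ has finite sums, a $T$-torsion left module is the filtered union of its cyclic submodules. Each of these is a filtered colimit of modules
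$$N=\coker\big(\gamma^*:[Z_1,-]\to[Z_0,-]\big),$$
where $\gamma:Z_0\to Z_1$ is a morphism of $\BB$ through which $r\cdot\id_{Z_0}$ factors for all $r$ in an ideal $J$ with $V(J)\subset T$. It suffices to show that $\nu(X)\otimes N$ is discrete for such $N$.

Let $Z_2$ be the cofibre of $\gamma$. For connective $M$ there is an exact sequence
$$[Z_1,M]\longrightarrow[Z_0,M]\longrightarrow[Z_2,\Sigma M]\longrightarrow[Z_1,\Sigma M],$$
and the cokernel of the first map is killed by $J$. Hence $J\cdot I(Z_1)\subset I(Z_2)$, so that $Z_2$ belongs to $\BB$.

For $X\in\PSh\CC$, let $C(X)$ be the total cofibre of the null sequence
$$\Hom(Z_2,X)\longrightarrow\Hom(Z_1,X)\longrightarrow\Hom(Z_0,X).$$
The first term is the connective cover of the fibre of the second map. Therefore $C(X)$ is discrete, equal to the cokernel of $[Z_1,X]\to[Z_0,X]$. Letting $X$ run through $\BB$, we see that $N$ is the total cofibre of the corresponding sequence of representable left modules. By the Yoneda lemma $\nu(X)\otimes N=C(X)$, which is discrete. The last assertion follows from Lemma \ref{D1}.\end{proof}

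\begin{lma}\label{D3}Let $\Aa$ be a finitary doctrine, and let $T$ be the union of the sets $V(I(Z))$ for $Z\in\Aa(1)$. Then $T$ is a Thomason subset, and every flat weight $Y$ is $T$-flat.\end{lma}

\begin{proof}The first assertion was seen in Section \ref{derived}. Call a discrete left module $N$ \emph{acyclic} if $Y\otimes N$ is discrete. Acyclic modules are closed under extensions and filtered colimits.

Let $\fp\in T$. There are $Z\in\Aa(1)$ and $j\geq1$ such that $\Sigma^jk(\fp)$ is a retract of $Z\otimes k(\fp)$. The field $k(\fp)$ is the filtered colimit of the rings $S=(R_0/J)[1/s]$, with $J\subset\fp$ finitely generated and $s\notin\fp$. Since $Z$ is compact, $\Sigma^jS$ is a retract of $Z\otimes S$ for one such $S$. If $R_0$ acts on $N$ through $S$, then $\Sigma^{-1}N$ is a retract of $\map(Z,\Sigma^{j-1}N)$, and hence of its truncation $\tau_{<0}$. By (\ref{criterion}), $N$ is acyclic. Using extensions and filtered unions, we conclude that $N$ is acyclic whenever $s$ acts invertibly and $J$ acts locally nilpotently on it.

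Now let $N$ be $T$-torsion. We may assume that it is killed by an ideal $J_0$ with $V(J_0)\subset T$. By compactness of the constructible topology, $V(J_0)$ is covered by finitely many sets $V(J_k)\cap D(s_k)$, where the pairs $(J_k,s_k)$ are as above. Let $t_1,\dots,t_m$ be a list of the $s_k$ and of generators of the $J_k$. Say that $N$ is \emph{adapted} to $t\in R_0$ if $t$ acts on $N$ invertibly or locally nilpotently.

Let $N'$ and $N''$ be the kernel and cokernel of $N\to N[1/t]$. The three modules $N'$, $N''$ and $N[1/t]$ are killed by $J_0$. They are adapted to $t$, and to every element to which $N$ is adapted. If all three are acyclic, so is $N$: the fibre of $N\to N[1/t]$ has $N'$ in degree $0$ and $N''$ in degree $-1$, so that $Y\otimes N$ has no homotopy in positive degrees. By induction we may therefore assume that $N$ is adapted to $t_1,\dots,t_m$.

If $N\neq0$, let $\fp$ be a minimal prime over the annihilator of a non-zero element of $N$. Then $t_l$ acts locally nilpotently if $t_l\in\fp$, and invertibly if $t_l\notin\fp$. Since $\fp$ lies in some $V(J_k)\cap D(s_k)$, the module $N$ is acyclic by the second paragraph.\end{proof}

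\begin{thm}\label{thm:derived}For any connective $E_\infty$-ring $R$, the assignment $T\mapsto\Aa_T$ is an order isomorphism from the Thomason subsets of $\Spec\pi_0R$ to the finitary doctrines over $\Mod_R^{\geq0}$. The flat weights of $\Aa_T$ are precisely the $T$-flat ones.\end{thm}

\begin{proof}Each $\Aa_T$ is a finitary doctrine by Lemma \ref{D2}. If $J$ is generated by a non-empty finite sequence, the associated Koszul module $K$ satisfies $V(I(K))=V(J)$. Hence $T$ is recovered from $\Aa_T$ as in Lemma \ref{D3}, and the assignment is an order embedding. The description of the flat weights follows from Lemmas \ref{D1} and \ref{D3}.

Let $\Aa$ be a finitary doctrine and define $T$ as in Lemma \ref{D3}. Every $W$ in $\Aa_T$ commutes with all flat weights of $\Aa$, by Lemmas \ref{D3} and \ref{D1}. So $\Aa_T\subset\Aa$ by Lemma \ref{basic}b.

Conversely, let $W\in\Aa(\CC)$. Apply Lemma \ref{basic}a to the functor $-\otimes N:\Vv\to\PSh\CC$ and to $\epsilon_W:W\to\Sigma R\otimes N$. We find $Z\in\Aa(1)$ and $\zeta:Z\to\Sigma R$ such that $\epsilon_W$ factors through $\zeta\otimes N$. Since $I(Z)$ kills $\zeta$, it kills $\epsilon_W$. Thus $V(I(W))\subset V(I(Z))\subset T$.\end{proof}

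\begin{rmk}For $R=\mathbb{Z}$, Theorem \ref{thm:pure} gives two finitary doctrines. Theorem \ref{thm:derived} gives, for $\mathbb{Z}$ and for the sphere spectrum, one for each set of prime numbers, and one more. Each of them comes with its own class of monads and theories. The difference originates in Lemma \ref{key}. With cofibres in place of cokernels, the object $F(Q)$ of that proof becomes $(0\to\Sigma R)$, and the vanishing (\ref{vanish}) is lost.

For an ordinary ring $R$, the Thomason subsets also classify the thick subcategories of perfect complexes \cite{Ne,Th}. These therefore correspond bijectively to the finitary doctrines over $\Mod_R^{\geq0}$.\end{rmk}

\section{Two-dimensional theories.}

\subsection{The list}\label{list}--\vspace{1ex}

In this section $\Vv=\Cat$. For a presheaf $W$ we write $|W|=W\otimes1$ for its conical colimit, and $\pi_0W$ for the set of components of this category. Then $W$ is a coproduct of connected presheaves indexed by $\pi_0W$. If $W$ is connected, $\Hom(W,-)$ preserves coproducts. Consider the following choices of arities.
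\begin{itemize}
\item[(i)]For $K$ one of the sets $\{1\}$, $\{0,1\}$, $\NN\setminus\{0\}$, $\NN$, let $\Ee_K(\CC)$ consist of the coproducts of $k$ retracts of representables, with $k\in K$.
\item[(ii)]For $K$ one of the sets $\{1\}$, $\{k\,|\,0<k<\kappa\}$, $\{k\,|\,k<\kappa\}$, let $\Mm_{\kappa,K}(\CC)$ consist of the $\kappa$-presentable $W$ such that the cardinality of $\pi_0W$ lies in $K$.
\end{itemize}
The soundness of finite products and of finite weighted limits is well known, cf. \cite[Section 4]{LR}. The variants are treated in the same way.

\begin{lma}\label{C0}Each $\Ee_K$ and each $\Mm_{\kappa,K}$ is a doctrine.\end{lma}

\begin{proof}For $\Ee_K$ we must show that $\nu(X)\otimes-$ preserves binary products if $2\in K$, and the terminal object if $0\in K$. Products in $\Cat$ are cocontinuous in each variable, so it suffices to consider products of representable functors. These are represented by coproducts of arities, which $\nu(X)$ takes to products.

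For $\Mm_{\kappa,K}$, the nerve $\nu(X)$ is flat whenever $X$ is a $\kappa$-filtered colimit of arities. This covers all $X$ in the third case, the non-empty $X$ in the second, and the connected $X$ in the first. In the second case $\nu(\emptyset)$ is empty, and so commutes with all non-empty presheaves. In the first case $\nu$ preserves coproducts, and coproducts of flat weights are flat.\end{proof}

For a set $I$, let $\Lambda_I$ be the poset obtained from the antichain $I$ by adjoining a least element $o$. A presheaf on it is a family of functors $Z_i\to Z_o$. The terminal presheaf $1_I$ is the weight for wide pushouts. We write $\Lambda$ and $1$ when $I=\{a,b\}$, and say that a doctrine \emph{contains pushouts} if $1\in\Aa(\Lambda)$. The next lemma is the counterpart of Lemma \ref{key}.

\begin{lma}\label{C1}If $\Aa$ does not contain pushouts, every $Z\in\Aa(\Lambda)$ admits a morphism to $y(a)\sqcup y(b)$.\end{lma}

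\begin{proof}No object of $Z_o$ lies in the images of both $Z_a$ and $Z_b$, for otherwise $1$ would be a retract of $Z$. We have to show that no component of $Z_o$ meets both images. Suppose that $\gamma$ is a zigzag in $Z_o$ from the first image to the second.

For $Z'\in\PSh\Lambda$, glue two copies of $Z'_o$ along $Z'_a\sqcup Z'_b$ to get a category $D(Z')$, and put $F(Z')=(Z'_a\to D(Z')\leftarrow Z'_b)$. The functor $F$ is cocontinuous and $F(1)=1$. Since $\nu(1)$ commutes with $Z$, the category $\nu(1)\otimes\Hom(Z,Fi)$ is terminal. Its set of objects is the colimit, over all arities $Z'$, of the sets of morphisms $Z\to F(Z')$. In particular the two inclusions $u_1,u_2:Z\to F(Z)$ are identified in this colimit.

Let $G$ be the free groupoid on two parallel arrows $g_1,g_2:0\to1$. For an arity $Z'$, label the objects of $Z'_o$ with $0$ and $1$, so that the image of $Z'_a$ is labelled $0$ and the image of $Z'_b$ is labelled $1$. This defines a functor $D(Z')\to G$ which maps the $k$-th copy of $Z'_o$ into the chaotic subgroupoid generated by $g_k$. Two labellings give functors related by an isomorphism which is the identity on the two images.

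Hence a morphism $u:Z\to F(Z')$ sends $\gamma$ to a well-defined element of $G(0,1)$. This element is unchanged by morphisms of arities $Z'\to Z''$, since labellings can be pulled back. But it is $g_1$ for $u_1$ and $g_2$ for $u_2$, a contradiction.\end{proof}

\begin{prp}\label{C2}A doctrine which does not contain pushouts is one of the $\Ee_K$.\end{prp}

\begin{proof}Let $W=W_0\sqcup W'$ be an arity with $W_0$ connected. Any morphism from $W_0$ to a pushout $X_a\sqcup_{X_o}X_b$ factors through $X_a$ or $X_b$. To see this, extend it to $W\to(X_a\sqcup W')\sqcup_{X_o}X_b$. By Lemmas \ref{basic}a and \ref{C1} the extension factors through $X_a\sqcup W'\sqcup X_b$, and $W_0$ must land in the first or the last summand.

Consider the class of those $X$ for which every morphism $W_0\to X$ factors through a representable. It is closed under coproducts and pushouts, hence under conical colimits. It also contains $\two\times y(c)$. Indeed, embed $\two$ as the long edge in $[2]=\two\sqcup_1\two$. The composite $W_0\to[2]\times y(c)$ factors through one of the short edges, and this meets the long edge in an endpoint. The presheaves $y(c)$ and $\two\times y(c)$ generate under conical colimits, so the class contains $W_0$. Thus every arity is a coproduct of retracts of representables. In particular $\Aa(1)$ consists of sets.

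These sets are finite. Otherwise $\NN\in\Aa(1)$. Let $L:\PSh\Lambda\to\Cat$ be the cocontinuous functor taking $y(a)$ to the set of even natural numbers, $y(b)$ to the set of odd ones, and $y(o)$ to the set of edges $\{n,n+1\}$, each mapped to its two endpoints. Then $L1=1$, so the colimit of the sets $\Hom(\NN,LZ)$ over all $Z\in\Aa(\Lambda)$ is a point. On the other hand each $Z$ is a coproduct of representables, so that $LZ$ has a height function with values in $\NN$, the edge $\{n,n+1\}$ having height $n$. A morphism of arities changes heights by at most one. Bounded and unbounded sequences therefore remain distinct in the colimit, a contradiction.

Let $K$ be the set of cardinalities occurring in $\Aa(1)$. For an arity $W$ we have $\pi_0W=|W|\in\Aa(1)$ by Lemma \ref{basic}c, so $\Aa\subset\Ee_K$. If $0\in K$, flat weights preserve the terminal object, and the empty presheaves are arities. If $K$ contains some $k\geq2$, then it contains $2$, and flat weights preserve squares. The comparison map for $(F\sqcup G)^2$ has the comparison map for $F\times G$ as a summand. So flat weights preserve binary products, and arities are closed under binary coproducts. Hence $K$ is one of the four sets of Section \ref{list}, and $\Aa=\Ee_K$.\end{proof}

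\begin{lma}\label{C3}If $\Aa$ contains pushouts, then $\two\in\Aa(1)$.\end{lma}

\begin{proof}Suppose not. Then every functor from a member of $\Aa(1)$ to $\two$ is constant on components, since otherwise it has a section.

We work with presheaves $Z=(Z_1\to Z_0)$ on $\two$. Let $P$ be the category with two parallel arrows $\alpha,\beta:0\to1$, let $X=(P\to\two)$ be the projection, and put $Y=\nu(X)$. If $Z$ is an arity then $Z_0=|Z|$ lies in $\Aa(1)$. It follows that all morphisms $Z\to X$, and all $2$-cells between them, are constant on the components of $Z_0$ and of $Z_1$.

Let $F'(Z)$ be the discrete category and $F(Z)$ the chaotic category on the set $\pi_0Z_1$. These are $2$-functors, and $F'\to F$ is a monomorphism. The flat weight $Y$ preserves pullbacks, so $Y\otimes F'\to Y\otimes F$ is a monomorphism as well. The arrows $\alpha,\beta$ of $P=Y(y(1))$ give two arrows of $Y\otimes F'$. They are distinct, because evaluation defines a functor $Y\otimes F'\to P$. We show that they become equal in $Y\otimes F$.

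The presheaf $Z=(\{x_1,x_2\}\to1)$ is a pushout of representables, hence an arity. There are two morphisms $f,g:Z\to X$, constant at $0$ and at $1$ respectively, and both factor through $y(1)$. Let $\sigma:f\Rightarrow g$ be the $2$-cell with components $\alpha$ at $x_1$ and $\beta$ at $x_2$. Let $t:x_1\to x_2$ be the arrow of $F(Z)$. In $Y(Z)\times F(Z)$ we have
$$(g,t)\circ(\sigma,x_1)=(\sigma,x_2)\circ(f,t).$$
In $Y\otimes F$ the arrows $(f,t)$ and $(g,t)$ become identities because $F(y(1))=1$, while $(\sigma,x_1)$ and $(\sigma,x_2)$ become $\alpha$ and $\beta$. This is the desired contradiction.\end{proof}

\begin{lma}\label{C4}If $\Aa$ contains pushouts, there is an infinite regular cardinal $\kappa$ such that $1_I$ is an arity for all $I$ of size less than $\kappa$, and all arities are $\kappa$-presentable.\end{lma}

\begin{proof}If $1_I$ is an arity, then arities are closed under wide pushouts with $I$ legs, so that $(I\to1)$ belongs to $\Aa(\two)$. By smallness there is a least cardinality $\kappa$ for which $1_I$ is not an arity. It is infinite and regular, since wide pushouts can be formed in stages. For $I'\subset I$, let $c:\Lambda_I\to\Lambda_{I'}$ collapse $I\setminus I'$ to $o$. Then $c_!1_I=1_{I'}$, so $1_I$ is an arity precisely when $I$ has fewer than $\kappa$ elements.

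Let $Z\in\Aa(\Lambda_I)$ and $I'=\{i\,|\,Z_i\neq\emptyset\}$. We claim that $I'$ has fewer than $\kappa$ elements. By Lemma \ref{basic}c, both $Z_o=|Z|$ and $Z_o\times y(o)$ are arities. So is the pushout $Z'$ of $y(o)\leftarrow Z_o\times y(o)\to Z$, and so is $c_!Z'$. The latter has the value $1$ at $o$ and the value $Z_i$ at $i\in I'$. It therefore has $1_{I'}$ as a retract, which proves the claim.

Let now $P$ be a lower finite poset and $Z\in\Aa(P)$. Send $p\in P$ to the subterminal presheaf on $\Lambda_P$ supported on $o$ and on the elements $q\leq p$. This is a finite wide pushout of representables, hence an arity. The cocontinuous extension $\PSh P\to\PSh{\Lambda_P}$ takes $Z$ to an arity with value $Z(q)$ at $q$. By the claim, the support $P'=\{p\,|\,Z(p)\neq\emptyset\}$ has fewer than $\kappa$ elements.

Finally, write an arity $W$ as $\colim_{p\in P}W_p$ with $P$ lower finite and $W_p$ finitely presentable. As in Lemma \ref{bound}, $\id_W$ factors through the colimit of this diagram weighted by some $Z\in\Aa(P)$. It then factors through $\colim_{p\in P'}W_p$, which is $\kappa$-presentable.\end{proof}

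\begin{thm}\label{thm:cat}The doctrines over $\Cat$ are precisely the four doctrines $\Ee_K$ and, for each infinite regular cardinal $\kappa$, the three doctrines $\Mm_{\kappa,K}$.\end{thm}

\begin{proof}By Lemma \ref{C0} and Proposition \ref{C2}, it remains to consider a doctrine $\Aa$ which contains pushouts. Let $\kappa$ be as in Lemma \ref{C4}, and let $Y$ be flat. Since $Y$ commutes with an arity $W$, applying it to the terminal diagram shows that
\begin{equation}\label{null}|Y|\longrightarrow\Hom(|W|,|Y|)\quad\text{is invertible.}\end{equation}
Taking $W=\two$, as we may by Lemma \ref{C3}, we see that $|Y|$ is discrete. So $Y$ is a coproduct of weights $Y_s$ with $|Y_s|=1$.

The functor $Y\otimes-$ preserves powers by $\two$ and wide pullbacks with fewer than $\kappa$ legs. These limits commute with coproducts in $\Cat$, so each $Y_s\otimes-$ preserves them too. It also preserves the terminal object. It therefore preserves all $\kappa$-small conical limits and powers by $\two$, so that $Y_s$ commutes with every $\kappa$-presentable presheaf. Consequently $Y$ commutes with the connected $\kappa$-presentable presheaves. It commutes with all non-empty ones if $|Y|$ has at most one element, and with all of them if $|Y|$ has exactly one element.

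If some arity is empty, (\ref{null}) gives $|Y|=1$ for all flat $Y$. If no arity is empty but some arity is disconnected, (\ref{null}) shows that $|Y|$ has at most one element for all flat $Y$. Otherwise all arities are connected. In each of the three cases, Lemmas \ref{basic}b and \ref{C4} give $\Aa=\Mm_{\kappa,K}$ for the corresponding set $K$.\end{proof}

The flexible weights of \cite{BKPS} are closed under flexible colimits and retracts, and the weight for pushouts is not flexible. Propositions \ref{sound} and \ref{C2} thus yield:

\begin{cor}A weakly sound class of flexible weights consists of finite coproducts of retracts of representables. In particular, the class generated by finite products, inserters and equifiers is not weakly sound.\end{cor}

\end{document}
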